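\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1.25in]{geometry}
\usepackage[parfill]{parskip}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{mainthm}{Theorem~\ref{thm:section}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator\Homeo{Homeo}
\DeclareMathOperator\st{st}
\newcommand{\BHomeo}{B\!\Homeo}

\title{Filling bundles by 4-dimensional handlebodies, one simplex at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Boyd, Bregman and Steinebrunner proved that every topological bundle with fiber $(S^1\times S^2)^{\# g}$ bounds a bundle of $4$-dimensional handlebodies. We give a short proof that builds the filling directly by coning. It uses no diffeomorphism groups, and in particular it does not rely on the Smale conjecture.
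\end{abstract}

\maketitle

\section*{Introduction}

Write $H_g=(S^1\times D^3)^{\natural g}$ and $U_g=\partial H_g=(S^1\times S^2)^{\# g}$. Homeomorphisms are allowed to reverse orientation. The purpose of this note is to give a simpler proof of the following theorem of Boyd--Bregman--Steinebrunner \cite{BBS25}.

\begin{mainthm}
For every $g\ge 0$, the restriction map $\partial\colon\BHomeo(H_g)\to\BHomeo(U_g)$ admits a section.
\end{mainthm}

As in \cite{BBS25}, classifying spaces are CW complexes and a section is a right homotopy inverse. It can be made strict once $\partial$ is replaced by a fibration. The theorem is a topological, parametrised form of the extension theorem of Laudenbach--Po\'enaru \cite{LP}. See \cite{BBS25} for its applications to mapping class groups and characteristic classes.

The original proof compares the homotopy orbits of a space of sphere systems in $U_g$ with those of a space of disc systems in $H_g$. It needs the first space to be contractible. This is deduced from the smooth statement, proved in \cite{BBS24}, using work of Cerf and Hatcher's proof of the Smale conjecture \cite{Hatcher83}.

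We instead work with a single $U_g$ bundle. Over each simplex of the base we choose spheres that cut the fibers into punctured $3$-spheres. We cap the punctures, cone off the $3$-spheres, and glue the caps together in pairs. The Alexander trick then matches up these fillings, by induction over the skeleta. We need no space of disc systems, no homotopy orbits, and no topology on the set of sphere systems. The spheres are chosen using only a discrete complex in each fiber, whose contractibility we prove by an innermost disc argument. Thus spheres have to be straightened only one system at a time, never in families, and this is why the Smale conjecture drops out.

Several ideas are borrowed. Combining sphere systems with the Alexander trick is the idea of \cite{BBS25}, and cutting and capping in smooth families is used in \cite{BBS26}. The surgery in Lemma~\ref{lem:contractible} goes back to Hatcher \cite{Hatcher95}, and it was adapted to spheres not taken up to isotopy in \cite{Nariman} and \cite{BBS24}, among other places. Passing from a discrete complex to a parametrised statement by means of a microfibration is a technique of Galatius--Randal-Williams \cite{GRW}.

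\subsection*{Outline of paper}
Section~\ref{sec:prelim} lists the standard results that we use. We choose the spheres in Section~\ref{sec:spheres} and construct the filling in Section~\ref{sec:proof}.

\section{Topological preliminaries}\label{sec:prelim}

Bundles are locally trivial. Simplicial complexes have the weak topology and may be infinite-dimensional, and simplices are closed. Besides textbook material, we use four results.

\begin{enumerate}
\item[(A)] \emph{The Alexander trick} \cite{Alexander23}. Coning extends homeomorphisms of $S^3$ to $D^4$, continuously in the homeomorphism. The group $\Homeo_\partial(D^4)$ of homeomorphisms fixing the boundary pointwise is contractible.

\item[(B)] \emph{Classical $3$-manifold topology.} A closed $3$-manifold has a PL structure, unique up to PL homeomorphism \cite{Moise}. A locally flat closed surface in it is carried to a PL surface by homeomorphisms arbitrarily close to the identity \cite{Bing}. A PL $2$-sphere in $S^3$ bounds a $3$-disc on each side \cite{Alexander24}.

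\item[(C)] \emph{The Edwards--Kirby theorem.} Let $C$ and $C'$ be disjoint compact subsets of a closed manifold $M$. For $h\in\Homeo(M)$ near the identity there is $h'\in\Homeo(M)$, depending continuously on $h$, that agrees with $h$ on $C$ and with the identity on $C'$. This is \cite[Theorem 5.1]{EK}, applied to $C'$ and its neighbourhood $M\setminus C$.

\item[(D)] \emph{Weiss's lemma} \cite[Lemma 2.2]{Weiss}. A Serre microfibration with weakly contractible fibers is a Serre fibration. In particular it has a section if the base is a CW complex. We apply this only to the projection $Z\to B$ from an open subset $Z\subseteq B\times Y$. This is a microfibration because a homotopy of a disc lifts for a short time by keeping the $Y$-coordinate fixed.
\end{enumerate}

We also record two routine facts about bundles.

\begin{lem}\label{lem:assemble}
Let $K$ be a simplicial complex. Suppose given a bundle $W_\tau\to\tau$ of compact manifolds for each simplex $\tau$, and isomorphisms $W_\rho\to W_\tau|_\rho$ for faces $\rho\subset\tau$ that are compatible with composition. Then the space obtained by gluing the $W_\tau$ is a bundle over $K$.
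\end{lem}
\begin{proof}
Fix a vertex $v$. We choose compatible trivialisations $W_\tau\cong\tau\times W_v$ for all $\tau\ni v$, by induction on $\dim\tau$. This is possible because $W_\tau$ is trivial and the union of the proper faces containing $v$ is a retract of $\tau$. As $W_v$ is compact, these glue to a trivialisation over the star of $v$.
\end{proof}

\begin{lem}\label{lem:alexander}
Let $Q$ and $Q'$ be bundles over a simplicial complex whose fibers are finite disjoint unions of $4$-discs. Then every isomorphism $\partial Q\to\partial Q'$ of their fiberwise boundaries extends to an isomorphism $Q\to Q'$.
\end{lem}
\begin{proof}
Extensions exist locally, by coning. So the extensions over individual points of the base form a principal bundle whose group is a product of copies of $\Homeo_\partial(D^4)$. This group is contractible by (A), so there is a section.
\end{proof}

\section{Complete sphere systems}\label{sec:spheres}

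Let $M$ be a manifold homeomorphic to $U_g$.

\begin{defn}
A \emph{sphere system} $\Sigma\subset M$ is a finite union of disjoint locally flat $2$-spheres. Let $M_\Sigma$ be the closed $3$-manifold obtained by cutting $M$ along $\Sigma$ and attaching a cone to each boundary sphere. Thus each sphere $S$ of $\Sigma$ gives two copies of the cone on $S$ in $M_\Sigma$, which we call the \emph{caps} of $S$. We call $\Sigma$ \emph{complete} if $M_\Sigma$ is a disjoint union of $3$-spheres.
\end{defn}

Parallel spheres and spheres that bound discs are allowed. Taking one sphere $\{*\}\times S^2$ in each summand of $U_g$ gives a complete system. By (B) we have the following.
\begin{enumerate}
\item[(i)] A sphere system that contains a complete system is complete, since cutting and capping $S^3$ along a sphere gives two copies of $S^3$.
\item[(ii)] If $\Sigma$ is complete and the caps of $S$ lie in different components of $M_\Sigma$, then $\Sigma\setminus S$ is complete, since $S^3\# S^3\cong S^3$.
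\end{enumerate}

\begin{lem}\label{lem:contractible}
Let $(\Sigma_i)_{i\in I}$ list all the complete systems in $M$, possibly with repetitions. Let $X$ be the simplicial complex with vertex set $I$ in which finitely many vertices span a simplex when their systems are pairwise disjoint. Then $X$ is contractible.
\end{lem}
\begin{proof}
For a finite set $F\subseteq I$, let $X_F$ be the full subcomplex on $F$. It suffices to show that each inclusion $X_F\to X$ is null-homotopic.

For $i\in F$, let $A_i$ be the union of those $\Sigma_k$, $k\in F$, that are disjoint from $\Sigma_i$. Suppose that $j\in I$ satisfies
\begin{equation}\label{eq:move}
\Sigma_j\cap(\Sigma_i\cup A_i)=\emptyset .
\end{equation}
Then any simplex of $X_F$ containing $i$ spans a simplex of $X$ together with $j$. Sliding $i$ to $j$ therefore homotopes the inclusion of $X_F$ to a map into $X_{(F\setminus\{i\})\cup\{j\}}$. So we are free to replace $i$ by $j$ in $F$.

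Fix a PL structure on $M$ and a complete PL system $\Theta$. A small push-off of $\Sigma_i$ misses the compact set $\Sigma_i\cup A_i$. By (B) and general position, we can make this push-off PL and transverse to $\Theta$ while keeping it disjoint from that set. Replacing the elements of $F$ in turn, we may assume that every $\Sigma_i$, $i\in F$, is PL and transverse to $\Theta$.

We now induct on the sum over $i\in F$ of the number of circles in $\Sigma_i\cap\Theta$. If it is zero, then $X_F$ lies in the star of a vertex representing $\Theta$, and we are done. Otherwise, among the finitely many discs in $\Theta$ bounded by these circles, choose a disc $D$ that is minimal under inclusion. Say $\partial D$ lies on the sphere $S$ of $\Sigma_i$. Any other circle coming from $\Sigma_i$, or from a system disjoint from $\Sigma_i$, misses $\partial D$. It therefore misses $D$, since otherwise it would bound a smaller disc. Hence
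\[
D\cap\Sigma_i=\partial D\qquad\text{and}\qquad D\cap A_i=\emptyset .
\]

Take a thin regular neighbourhood of $S\cup D$ that misses $A_i$ and $\Sigma_i\setminus S$. Let $S_1$ and $S_2$ be its two boundary spheres on the side of $S$ containing $D$. The system $\Sigma_i\cup S_1\cup S_2$ is complete by (i). The region of the neighbourhood between $S$ and $S_1\cup S_2$ is a complementary component of this system, and it meets $S$ from one side only. So $(\Sigma_i\setminus S)\cup S_1\cup S_2$ is complete by (ii). Now push the spheres of $\Sigma_i\setminus S$ slightly off themselves. The result is a complete PL system $\Sigma_j$ satisfying \eqref{eq:move}. It meets $\Theta$ transversely, in one parallel copy of each circle of $\Sigma_i\cap\Theta$ other than $\partial D$. Replacing $i$ by $j$ thus lowers the number of circles.
\end{proof}

\begin{defn}
Let $E\to B$ be a $U_g$ bundle. A \emph{complete family} over $V\subseteq B$ is a subset $\Sigma\subset E|_V$ such that $(E|_V,\Sigma)\to V$ is a locally trivial bundle of pairs and each fiber $\Sigma(b)\subset E_b$ is a complete system.
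\end{defn}

The union of two disjoint complete families $\Sigma$ and $\Sigma'$ over $V$ is a complete family. Indeed, its fibers are complete by (i). Near $b_0\in V$, trivialise $E$ so that $\Sigma'$ is constant, and write $\Sigma(b)=h_b(\Sigma(b_0))$, where $h_b$ is a continuous family of homeomorphisms with $h_{b_0}=\mathrm{id}$. Apply (C) with $C=\Sigma(b_0)$ and $C'=\Sigma'(b_0)$. The resulting homeomorphisms $h'_b$ trivialise $\Sigma\cup\Sigma'$ near $b_0$.

\begin{prop}\label{prop:choose}
Let $E\to B$ be a $U_g$ bundle over a simplicial complex. After subdividing $B$, we can choose a complete family $\Sigma_\tau$ over each simplex $\tau$ so that, for every face $\rho\subset\tau$, the restriction $\Sigma_\tau|_\rho$ is a union of components of $\Sigma_\rho$.
\end{prop}
\begin{proof}
Let $(V_i,\Sigma_i)_{i\in I}$ list all pairs of an open subset of $B$ and a complete family over it. For a finite non-empty set $J\subseteq I$, let $V_J$ be the set of points $b\in\bigcap_{i\in J}V_i$ at which the systems $\Sigma_i(b)$, $i\in J$, are pairwise disjoint. It is open, since the spheres are compact. Let $Y$ be the simplicial complex whose vertices are the sets $J$ and whose simplices are the chains $J_0\subset\dots\subset J_n$. Writing $\st(J)$ for the open star of a vertex, consider the open set
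\[
Z=\bigcup_J V_J\times\st(J)\subseteq B\times Y .
\]
The fiber of $Z$ over $b$ is the union of the open stars of the vertices $J$ with $b\in V_J$. It deformation retracts linearly onto the full subcomplex on these vertices. That subcomplex is the barycentric subdivision of the complex of Lemma~\ref{lem:contractible} for the list of systems $\Sigma_i(b)\subset E_b$ with $b\in V_i$. Every complete system in $E_b$ occurs in this list, because $E$ is locally trivial. So the fibers of $Z\to B$ are contractible, and by (D) there is a section $b\mapsto(b,f(b))$.

The open sets $O_J=V_J\cap f^{-1}(\st(J))$ cover $B$. For each $b$, the sets $J$ with $b\in O_J$ form a finite chain, since they are vertices of the smallest simplex containing $f(b)$. Subdivide $B$ so that each simplex $\tau$ lies in some $O_J$, as is possible for any open cover of any simplicial complex \cite[Theorem 16.4]{Munkres}. Let $J(\tau)$ be the largest $J$ with $\tau\subseteq O_J$, and set
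\[
\Sigma_\tau=\bigcup_{i\in J(\tau)}\Sigma_i|_\tau .
\]
This is a disjoint union of complete families, hence a complete family. If $\rho\subset\tau$, then $J(\tau)\subseteq J(\rho)$, which gives the required compatibility.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

Let $\Sigma$ be a sphere system in $M\cong U_g$, and let $Q$ be a compact $4$-manifold with $\partial Q=M_\Sigma$. For a subsystem $\Sigma'\subseteq\Sigma$, define $Q[\Sigma']$ to be the quotient of $Q$ that identifies the two caps of each sphere $S$ of $\Sigma\setminus\Sigma'$. No choice is involved, as both caps are the cone on $S$. The quotient is a $4$-manifold, and
\[
\partial\big(Q[\Sigma']\big)=M_{\Sigma'},\qquad Q[\Sigma'][\Sigma'']=Q[\Sigma'']\quad\text{for }\Sigma''\subseteq\Sigma'.
\]
A homeomorphism $\phi\colon Q\to Q'$ that is the identity on the boundary descends to a homeomorphism $\phi[\Sigma']\colon Q[\Sigma']\to Q'[\Sigma']$, which is again the identity on the boundary.

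\begin{lem}\label{lem:reglue}
Suppose that $Q$ is a disjoint union of $4$-discs. Then so is $Q[\Sigma']$ for every complete $\Sigma'\subseteq\Sigma$, and $Q[\emptyset]\cong H_g$.
\end{lem}
\begin{proof}
By (B) we may take $\Sigma$ to be PL, and $M_\Sigma$ is then a union of standard PL $3$-spheres. By (A) we may take $Q$ to be the union of the cones on these spheres. So $Q[\Sigma']$ is obtained from PL $4$-discs by gluing disjoint PL $3$-discs in their boundaries in pairs, which amounts to attaching $1$-handles. Its boundary $M_{\Sigma'}$ is orientable, so each component is an orientable handlebody $H_k$. Here $k$ is the rank of the fundamental group of the boundary of the component. This rank is $0$ if $\Sigma'$ is complete. If $\Sigma'=\emptyset$, there is one component and the rank is $g$.
\end{proof}

\begin{thm}\label{thm:section}
For every $g\ge 0$, the restriction map $\partial\colon\BHomeo(H_g)\to\BHomeo(U_g)$ admits a section.
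\end{thm}
\begin{proof}
Choose a simplicial complex $B$ with a homotopy equivalence $e\colon B\to\BHomeo(U_g)$, and let $E\to B$ be the $U_g$ bundle classified by $e$. We will construct an $H_g$ bundle with fiberwise boundary $E$. Its classifying map $s$ then satisfies $\partial\circ s\simeq e$, which proves the theorem.

Subdivide $B$ and choose families $\Sigma_\tau$ as in Proposition~\ref{prop:choose}. Define $Q_\tau\to\tau$ by cutting and capping each fiber of $E|_\tau$ along $\Sigma_\tau$, and then taking the cone on each of the resulting $3$-spheres. A trivialisation of the pair $(E|_\tau,\Sigma_\tau)$ trivialises $Q_\tau$. It also trivialises the fiberwise quotient $Q_\tau[\Sigma']$, for any union of components $\Sigma'\subseteq\Sigma_\tau$.

For a proper face $\rho\subset\tau$, abbreviate $Q_\rho[\Sigma_\tau|_\rho]$ to $Q_\rho[\Sigma_\tau]$. This bundle has the same fiberwise boundary as $Q_\tau|_\rho$. We claim that there are isomorphisms
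\[
\phi_{\rho\tau}\colon Q_\rho[\Sigma_\tau]\longrightarrow Q_\tau|_\rho
\]
that are the identity on the boundary and satisfy
\begin{equation}\label{eq:cocycle}
\phi_{\pi\tau}=\phi_{\rho\tau}|_\pi\circ\phi_{\pi\rho}[\Sigma_\tau]\qquad\text{for }\pi\subset\rho\subset\tau .
\end{equation}

We construct them by induction on $\dim\tau$. There is nothing to do when $\tau$ is a vertex. In general, consider the bundles $Q_\rho[\Sigma_\tau]$ over the proper faces $\rho$ of $\tau$. The isomorphisms $\phi_{\pi\rho}[\Sigma_\tau]$ between them are already defined, and are compatible by \eqref{eq:cocycle}. By Lemma~\ref{lem:assemble} these bundles glue to a bundle $R\to\partial\tau$, which has the same fiberwise boundary as $Q_\tau|_{\partial\tau}$. Since $\Sigma_\tau$ is complete, the fibers of $R$ are disjoint unions of $4$-discs by Lemma~\ref{lem:reglue}. So by Lemma~\ref{lem:alexander} the identity of the boundary extends to an isomorphism $R\to Q_\tau|_{\partial\tau}$. Let $\phi_{\rho\tau}$ be its restriction over $\rho$. Then \eqref{eq:cocycle} holds by the definition of $R$, and the claim follows.

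Finally, identify all the remaining caps. By Lemma~\ref{lem:reglue}, each $Q_\tau[\emptyset]$ is an $H_g$ bundle with fiberwise boundary $E|_\tau$. The isomorphisms
\[
\phi_{\rho\tau}[\emptyset]\colon Q_\rho[\emptyset]\longrightarrow Q_\tau[\emptyset]|_\rho
\]
are the identity on $E|_\rho$, and they are compatible by \eqref{eq:cocycle}. By Lemma~\ref{lem:assemble}, the $Q_\tau[\emptyset]$ glue to an $H_g$ bundle over $B$ with fiberwise boundary $E$.
\end{proof}

\end{document}
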